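\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exam}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\newcommand{\V}{\mathbf V}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Ox}{\mathcal O}
\newcommand{\Nn}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\ida}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}

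\begin{document}

\title{A multiple of the Jacobian ideal whose iterated blowups resolve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Nash blowup is local, keeps no record of previous steps, and commutes with smooth morphisms and
products. Its iteration is now known not to resolve singularities. We construct, in characteristic zero,
a multiple of the Jacobian ideal whose blowup has all these properties and resolves every variety $X$
after at most $\dim X$ iterations. We also construct a sequence of ideals which resolves singularities
in one step at every large order, as was hoped for the higher Nash blowups. This gives a functorial
resolution commuting with products. Finally, we show that no single \'etale local ideal or sheaf resolves
all three-dimensional hypersurfaces in one step.
\end{abstract}

\section*{Introduction}

This paper shows that singularities in characteristic zero can be resolved by a procedure of the kind
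proposed by Semple and Nash, once the ideal being blown up is suitably corrected. Let us recall the
original procedure (see \cite{Se}, \cite{No}, \cite{Y1}).

The Nash blowup of a variety $X$ is the closure of the graph of the map sending a non-singular point to its
tangent space. For a hypersurface it is the blowup of the Jacobian ideal. Using
$(\m_p/\m_p^{n+1})^{\vee}$ in place of the tangent space, one obtains the higher Nash blowup of order $n$.
D.~Duarte proved in \cite{D} that, for a hypersurface, this is the blowup of the ideal $\mathcal J_n$ of
maximal minors of a higher-order Jacobian matrix, and that the zero set of $\mathcal J_n$ is the singular
locus. Two questions have driven the subject. Does the iteration of the Nash blowup resolve singularities?
Does a single higher Nash blowup of large order resolve them?

What makes the first proposal attractive is that it needs no strategy. One repeats the same operation, at
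all singular points at once, and the operation depends only on the singularity at hand. In terms of ideals,
the Jacobian ideal is \textit{natural}: it is trivial on the non-singular locus, it commutes with all
smooth morphisms (in particular with restriction to open sets) and with field extensions, and it commutes
with products.

Both questions have a negative answer. Iterated normalized Nash blowups resolve complex surfaces \cite{Sp},
but F.~Castillo, D.~Duarte, M.~Leyton-\'Alvarez and A.~Liendo showed that they fail in dimension at least
four \cite{CDLL1}, even for hypersurfaces \cite{CDLL3}. Without normalization they fail already in
dimension three \cite{CDLL2}. Higher Nash blowups resolve curves \cite{Y1}, but none of them resolves the
$A_3$ surface singularity \cite{To}. These counterexamples leave open whether the fault lies in the
particular ideals or in the very idea of such a procedure. We will prove three results that settle this.

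\begin{itemize}
\item There is a natural ideal $\Nn$, which is a multiple of the Jacobian ideal, such that every variety
$X$ becomes non-singular after blowing up $\Nn$ at most $\dim X$ times. Each of these blowups factors
through the corresponding Nash blowup. This is our main result, Theorem \ref{t. main}.
\item There are natural ideals $\K_1,\K_2,\ldots$, each having the singular locus as zero set, such that for
every $X$ the blowup of $\K_n$ is non-singular and independent of $n$ for $n\gg0$
(Theorem \ref{t. one step}). In particular, there is a projective resolution $F$ which commutes with
smooth morphisms and satisfies $F(X\times Y)=F(X)\times F(Y)$.
\item One cannot have one ideal and one step at the same time. No ideal or coherent sheaf that commutes with
\'etale morphisms has a non-singular blowup, or normalized blowup, for all normal three-dimensional
hypersurfaces (Theorem \ref{t. no go}).
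\end{itemize}

The problem of resolving by repeating a single blowup is discussed by J.~Koll\'ar in
\cite[Paragraph 6]{K}, where it is shown to have no solution with smooth centers. The closest positive
result that we know is due to D.~Abramovich, M.~Temkin and J.~W{\l}odarczyk \cite{ATW} and to
M.~McQuillan \cite{Mc}. Their procedure needs no memory, but it uses weighted blowups and produces stacks.
Moreover, its center lies on the locus where an invariant is maximal, so it does not commute with
restriction to open sets. This last requirement is the heart of our problem: without it, one could simply
blow up an ideal defining a resolution. As for products, T.~Yasuda introduced in \cite{Y2} a variant of the
higher Nash blowup compatible with them, while Koll\'ar observed in \cite[4.4]{K} that a functorial
resolution with simple normal crossing exceptional divisor should not be. Accordingly, we impose no
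condition on exceptional divisors.

Our first two results are existence theorems. They rely on Hironaka's theorem \cite{Hi}, in the functorial
form of \cite{Te2}, so they do not give a new proof of it. They do not give a closed formula for the ideals
either.

In Section 1 we define natural ideals and list some operations on them. In Section 2 we construct the
ideals $\K_n$ by induction on codimension. This kind of induction is borrowed from \cite{Te1} and
\cite{Te2}; our observation is that it can be made to respect products. Section 3 contains the key lemma:
by changing an ideal at one point, all singularities that survive above that point can be pushed onto
divisors of arbitrarily large multiplicity. In Section 4 we construct $\Nn$ on larger and larger classes of
singularities. The lemma ensures that the singularities created along the way do not belong to the class
where $\Nn$ has already been chosen, unless they are known to be resolved in time. This is what prevents
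loops like those of \cite{CDLL1}. The last section contains the negative result.


\section{Natural ideals}\label{s. natural}

A \textit{variety} is a reduced, separated, equidimensional scheme of finite type over a field $k$ of
characteristic zero. The field is allowed to vary, and products are taken over a common ground field.
Points need not be closed, and
$$\codim x=\dim\Ox_{X,x}=\dim X-\trdeg_k\kappa(x).$$
All ideals are coherent and have nowhere dense zero set. Given a proper morphism $Y\to X$, we say that $Y$
is \textit{non-singular above} $x\in X$ if it is non-singular at every point mapping to $x$. This is an open
condition on $x$.

Let $X$ and $X'$ be varieties over fields $k\subset k'$. A morphism $f:X'\to X$ is \textit{admissible} if it
is the composition of a smooth $k'$-morphism $X'\to X_{k'}$ with the projection. Admissible morphisms are
open and regular (flat, with geometrically regular fibers). We will often use the following two facts.
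\begin{itemize}
\item[(F1)] If $f$ is admissible and $x=f(x')$, then $\codim x\leq\codim x'$. Equality holds exactly when $x'$
is a generic point of its fiber. In that case $\Ox_{X,x}\to\Ox_{X',x'}$ is regular and faithfully flat,
and $\m_x\Ox_{X',x'}=\m_{x'}$.
\item[(F2)] If $z\in X\times Y$ has projections $x$ and $y$, then $\codim x+\codim y\leq\codim z$. Thus, if
$\codim x=\codim z$, then $y$ is a generic point of $Y$ and the projection $p_1:X\times Y\to X$ is smooth
near $z$.
\end{itemize}
For ideals $\ida$ on $X$ and $\bb$ on $Y$ we write $\ida\boxtimes\bb=p_1^*\ida\cdot p_2^*\bb$. On affine
pieces this is $\ida\otimes_k\bb$, so it also equals $p_1^*\ida\cap p_2^*\bb$. The following example is the
model for our definition.

\begin{exam}\label{e. jacobian}
Let $d=\dim X$. The Jacobian ideal is the Fitting ideal $\Jac_X=\Fitt_d(\Omega_{X/k})$. Its zero set is
$\Sing X$, and for a hypersurface it is generated by the partial derivatives of the equation. Since $X$ is
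reduced and equidimensional, $\Fitt_i(\Omega_{X/k})=0$ for $i<d$. The formula for the Fitting ideals of a
direct sum then gives
$$\Jac_{X\times Y}=\Jac_X\boxtimes\Jac_Y,\qquad \Jac_{X'}=f^*\Jac_X$$
for $f:X'\to X$ admissible. On any blowup of $X$ where $\Jac_X$ becomes invertible, the pull-back of
$\Omega_{X/k}$ modulo torsion is locally free of rank $d$ (see \cite[Lemma 1]{Li}). Hence such a blowup
factors through the Nash blowup.
\end{exam}

\begin{defi}
In each item, the conditions are required for all admissible morphisms $f:X'\to X$ and all products.
\begin{itemize}
\item A \textit{natural ideal} $J$ assigns to every variety $X$ an ideal $J_X\subset\Ox_X$ with
$\V(J_X)\subset\Sing X$, in such a way that $J_{X'}=f^*J_X$ and $J_{X\times Y}=J_X\boxtimes J_Y$.
\item A \textit{natural closed set} $Z$ assigns to every $X$ a closed set $Z(X)\subset\Sing X$, in such a way
that $Z(X')=f^{-1}Z(X)$ and $Z(X\times Y)=p_1^{-1}Z(X)\cup p_2^{-1}Z(Y)$. Its complement is called a
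\textit{natural open set}.
\item A \textit{natural modification} $\Phi$ assigns to every $X$ a projective birational morphism of
varieties $\Phi(X)\to X$, in such a way that $\Phi(X')=\Phi(X)\times_XX'$ and
$\Phi(X\times Y)=\Phi(X)\times\Phi(Y)$. These equalities denote isomorphisms over the base, which are
necessarily unique.
\end{itemize}
Two natural ideals \textit{agree on} a natural open set $U$ if they have the same restriction to $U(X)$ for
every variety $X$.
\end{defi}

For instance, $\Sing$ is a natural closed set. For an integer $L\geq2$, we denote by $Z_L(X)$ the closure of
the set of points of codimension one whose local ring has multiplicity at least $L$. Such points are generic
points of $\Sing X$, so there are finitely many. The sets $Z_L(X)$ decrease with $L$, and for a given $X$ they
are empty for $L\gg0$.

\begin{lem}\label{l. operations}
Let $J$ be a natural ideal, $Z$ a natural closed set, $U$ a natural open set and $\Phi$ a natural modification.
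\begin{itemize}
\item[(i)] Products of natural ideals are natural. The blowup of $J$ is a natural modification, and so is any
composition of natural modifications.
\item[(ii)] The image of $Z(\Phi(X))$ in $X$ defines a natural closed set.
\item[(iii)] The closure of $Z(X)\cap U(X)$ defines a natural closed set.
\item[(iv)] For $c\geq0$, the union of the components of $Z(X)$ of codimension at most $c$ defines a natural
closed set.
\item[(v)] $Z_L$ is a natural closed set.
\item[(vi)] Let $j:U(X)\to X$ be the inclusion. Then $J^U_X:=\Ox_X\cap j_*j^*J_X$ defines a natural ideal. It
agrees with $J$ on $U$, and its zero set is the closure of $\V(J_X)\cap U(X)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Blowups commute with flat base change. The blowup of $\ida\boxtimes\bb$ is obtained by blowing up first
$p_1^*\ida$ and then the pull-back of $p_2^*\bb$, so it is $\Bl_\ida X\times\Bl_\bb Y$.

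(ii) The map $\Phi(X)\to X$ is closed and surjective, and images commute with base change. It is an
isomorphism over the non-singular locus, because that locus is smooth over $\Spec k$.

(iii) Admissible morphisms and projections are open, so taking inverse images commutes with closure. In
addition, $U(X)$ is dense in $X$, and the closure of a product of locally closed sets is the product of their
closures.

(iv) Under a flat morphism, the inverse image of an irreducible closed set of codimension $e$ is empty or of
pure codimension $e$.

(v) Let $f$ be admissible and $\codim x'=1$. By (F1), either $f(x')$ is a generic point and $x'$ is
non-singular, or $f(x')$ has codimension one and the two local rings have the same Hilbert function. By (F2),
near a point of codimension one of a product one of the projections is smooth, so the same argument applies.

(vi) The functor $j_*$ commutes with flat base change. For products, take $X$ and $Y$ affine. The sections of
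$J_X\boxtimes J_Y$ on $U(X)\times U(Y)$ form the tensor product of the sections of the factors. Now use the
identity
\begin{equation}\label{e. tensor}
(A\otimes B)\cap(A'\otimes B')=(A\cap A')\otimes(B\cap B'),
\end{equation}
valid for subspaces $A,A'$ and $B,B'$ of two $k$-vector spaces. Finally, $J^U_X$ is the ideal of the schematic
closure of $\V(J_X)\cap U(X)$.
\end{proof}


\section{Resolution in one step}\label{s. one step}

In this section we construct the ideals $\K_n$. They will also be needed for the main theorem.

\subsection{Writing a resolution as one blowup}

It is well known that a composition of blowups is a blowup (see \cite[Lemme 5.1.4]{RG}). We need to fix a
choice of ideal.

\begin{lem}\label{l. star}
Let $S$ be a reduced noetherian scheme, $\ida$ an ideal on $S$, $\pi:S'=\Bl_\ida S\to S$, and $\bb$ an ideal on
$S'$. One can define an ideal $\ida*\bb\subset\ida$, compatible with faithfully flat base change, such that
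$$\Bl_{\ida*\bb}S=\Bl_\bb S',\qquad \V(\ida*\bb)=\V(\ida)\cup\pi(\V(\bb)),\qquad (\ida*\bb)\Ox_{S'}=\ida^e\bb$$
for some integer $e\geq1$.
\end{lem}
\begin{proof}
Let $\bb_m=\Ox_S\cap\pi_*(\ida^m\bb)$. The ideal $\bb$ comes from a finitely generated homogeneous ideal of
$\bigoplus\ida^m$, whose part of degree $m$ lies in $\bb_m$. Hence $\bb_m\Ox_{S'}=\ida^m\bb$ for $m\gg0$. Take
the least $m\geq1$ for which this equality holds, and set $\ida*\bb=\ida\bb_m$. The three formulas follow,
with $e=m+1$. Each $\bb_m$ commutes with flat base change, and a faithfully flat base change does not alter the
least $m$.
\end{proof}

\begin{teo}\label{t. temkin}
To every reduced noetherian quasi-excellent $\Q$-scheme $S$ one can assign a finite sequence of blowups, with
non-empty centers lying over $\Sing S$, whose last term is regular. If $S'\to S$ is a regular morphism, the
sequence of $S'$ is the base change of that of $S$, with the empty blowups omitted.
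\end{teo}
\begin{proof}
See \cite[Theorem 1.2.1]{Te2}.
\end{proof}

Applying Lemma \ref{l. star} successively to the centers, we obtain the only form of resolution that we will
use.

\begin{coro}\label{c. r}
Every such $S$ carries an ideal $\rr(S)$ such that $\V(\rr(S))\subset\Sing S$ and $\Bl_{\rr(S)}S$ is regular.
If $S'\to S$ is regular and surjective, then $\rr(S')=\rr(S)\Ox_{S'}$.
\end{coro}

Surjectivity cannot be dropped here, whatever the choice of $\rr$; see Theorem \ref{t. no go}.

\subsection{Ideals prescribed in a fixed codimension}

For a natural modification $\Phi$ and $x\in X$, write $\Phi(X)_x=\Phi(X)\times_X\Spec\Ox_{X,x}$. The next
proposition is the source of the compatibility with products.

\begin{pro}\label{p. codim c}
Let $\Phi$ be a natural modification and $c\geq1$. Suppose that for every variety $X$ and every $x\in X$ of
codimension $c$ we are given an ideal $\q_x$ on $\Phi(X)_x$ whose zero set lies above $x$. Assume that:
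\begin{itemize}
\item[(a)] On each $X$, the set $\Sigma(X)$ of points with $\q_x\neq(1)$ is finite.
\item[(b)] If $f:X'\to X$ is admissible and $\codim x'=c$, then $\q_{x'}$ is the pull-back of $\q_{f(x')}$ when
$\codim f(x')=c$, and $\q_{x'}=(1)$ otherwise.
\item[(c)] If $z\in X\times Y$ has codimension $c$ and both its projections have smaller codimension, then
$\q_z=(1)$.
\end{itemize}
Then there are ideals $Q_X$ on $\Phi(X)$, compatible with admissible morphisms and products, such that $Q_X$
induces $\q_x$ on every $\Phi(X)_x$ and $\V(Q_X)$ lies above the closure of $\Sigma(X)$. In particular,
$X\mapsto\Bl_{Q_X}\Phi(X)$ is a natural modification. If $\Phi$ is the identity, $Q$ is a natural ideal.
\end{pro}
\begin{proof}
Call an ideal on $\Phi(X)$ \textit{pure} if all associated points of the subscheme it defines lie above points
of $X$ of codimension $c$. By primary decomposition, a pure ideal is determined by the ideals it induces on the
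schemes $\Phi(X)_x$ with $\codim x=c$.

Let $Q_X$ be the intersection of the contractions to $\Phi(X)$ of the ideals $\q_x$, for $x\in\Sigma(X)$. On
affine pieces, $\Phi(X)_x\to\Phi(X)$ is a localization. So the contraction of $\q_x$ induces $\q_x$, and its
associated points lie above $x$. It is therefore trivial above the other points of codimension $c$. Thus $Q_X$
is pure, induces every $\q_x$, and has the stated zero set.

Under a flat morphism with reduced fibers, the associated points of the inverse image of a subscheme are the
generic points of the fibers over its associated points (see \cite[Theorem 23.2]{Ma}). Apply this to
$\Phi(X')\to\Phi(X)$ and to $\Phi(X)\times\Phi(Y)\to\Phi(X)$. In both cases, a generic point of the fiber over a
point above $x$ maps to a generic point of the fiber of $X'\to X$, respectively $X\times Y\to X$, over $x$. The
latter has the same codimension as $x$. Hence the pull-backs of $Q_X$ are pure, and so is
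$Q_X\boxtimes Q_Y=p_1^*Q_X\cap p_2^*Q_Y$.

It remains to compare ideals above points of codimension $c$. For admissible morphisms this is (b). Let
$z\in X\times Y$ have codimension $c$ and projections $x,y$. If both have smaller codimension, then
$Q_X\boxtimes Q_Y$ is trivial above $z$, and so is $Q_{X\times Y}$ by (c). Otherwise, say $\codim x=c$. By (F2),
$p_2^*Q_Y$ is trivial above $z$ and $p_1$ is smooth near $z$. By (b), both ideals induce the pull-back of $\q_x$.
\end{proof}

\subsection{The ideals $\K_n$}

\begin{pro}\label{p. F}
There are natural modifications $F_0,F_1,\ldots$ such that $F_0(X)=\Bl_{\Jac_X}X$ and $F_c(X)$ is non-singular
above every point of $X$ of codimension at most $c$. For $c\geq1$, $F_c(X)$ is the blowup of an ideal $Q_{c,X}$
on $F_{c-1}(X)$ which is compatible with admissible morphisms and products, is trivial over the non-singular
locus of $X$, and is trivial if $c>\dim X$.
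\end{pro}
\begin{proof}
The case $c=0$ is clear. Given $F_{c-1}$, set $\q_x=\rr(F_{c-1}(X)_x)$ for $\codim x=c$. The other points of
$\Spec\Ox_{X,x}$ have smaller codimension, so $\V(\q_x)$ lies above $x$. We check the hypotheses of Proposition
\ref{p. codim c}. The image of $\Sing F_{c-1}(X)$ in $X$ is closed and has no point of codimension less than $c$;
this gives (a). Condition (b) follows from (F1) and Corollary \ref{c. r}. Condition (c) holds because a product of
non-singular varieties is non-singular. Let $Q_c$ be the resulting ideal. Its blowup is non-singular above the
points of codimension $c$, and nothing has changed above points of smaller codimension.
\end{proof}

Set $F(X)=F_c(X)$ for any $c\geq\dim X$. Then $F$ is a natural modification and $F(X)$ is non-singular.

\begin{teo}\label{t. one step}
There are natural ideals $\K_n$, $n\geq1$, with zero set the singular locus, such that for every variety $X$ and
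all $n\gg0$,
$$\Bl_{\K_n}X=\Bl_{\Jac\cdot\K_n}X=F(X).$$
In particular, this blowup is a resolution of singularities which commutes with smooth morphisms, field
extensions and products.
\end{teo}
\begin{proof}
Let $\pi:F(X)\to X$. Let $D_0$ be the effective Cartier divisor on $F(X)$ defined by $\Jac_X$, and $D_c$ the one
defined by $Q_{c,X}$. Set
$$D^{[n]}=\sum_{c=0}^nn^{n-c}D_c,\qquad \K_{n,X}=\Ox_X\cap\pi_*\Ox_{F(X)}(-D^{[n]}).$$
The ideal $\Ox(-D^{[n]})$ is compatible with admissible morphisms and products. By flat base change and
(\ref{e. tensor}), so is $\K_n$. Its zero set is the image of the support of $D^{[n]}$, which is $\Sing X$.

Now fix $X$, of dimension $d$. Define $\ida_0=\Jac_X$ and $\ida_c=\ida_{c-1}*Q_{c,X}$ for $1\leq c\leq d$. Then
$\Bl_{\ida_c}X=F_c(X)$ and $\ida_c\Ox_{F(X)}=\Ox(-A_c)$, where $A_0=D_0$ and $A_c=D_c+e_cA_{c-1}$ for some
integers $e_c$. For $n>\max\{d,e_1,\ldots,e_d\}$ we get $D^{[n]}=\sum_{c=0}^d t_cA_c$, with
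$$t_d=n^{n-d}>0,\qquad t_c=n^{n-c-1}(n-e_{c+1})>0\quad(c<d).$$
Let $\bb=\prod_c\ida_c^{t_c}$. Then $\Bl_\bb X=F(X)$ and $\bb\Ox_{F(X)}=\Ox(-D^{[n]})$. It follows that
$\bb\subset\K_{n,X}$ and that both ideals generate the same invertible sheaf on $F(X)$.

Locally on $X$, generators of $\bb$ define a closed embedding of $F(X)$ in a projective space over $X$. Completing
them to generators of $\K_{n,X}$ still gives a closed embedding, and its image is $\Bl_{\K_n}X$. Since $\Jac_X$ is
invertible on $F(X)$, multiplying by it does not change the blowup.
\end{proof}


\section{Marking the remaining singularities}\label{s. marking}

An ideal given on a punctured neighborhood of a point cannot in general be extended so that its blowup is
non-singular above that point. We now show that the singular points which remain can at least be marked, by
placing them on divisors of large multiplicity. The idea is visible in a simple example.

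\begin{exam}
The blowup of $\langle h^L,t^L\rangle\subset k[h,t]$ has a chart with equation $t^L=uh^L$. It has multiplicity $L$
along the whole exceptional line $h=t=0$. Its normalization is the blowup of the origin, but before normalizing,
every point of the exceptional line remembers the integer $L$.
\end{exam}

\begin{lem}\label{l. marking}
Let $X$ be a variety, $x\in X$ a point of positive codimension, $S=\Spec\Ox_{X,x}$, $\ida$ an ideal on $S$, and
$L\geq2$. One can define an $\m_x$-primary ideal $\q=\q(x,\ida,L)$ with the following properties.
\begin{itemize}
\item[(i)] Every point of $\Bl_{\ida\q}S$ above $x$ is either regular or a specialization of a point of
codimension one and multiplicity at least $L$.
\item[(ii)] If $f:X'\to X$ is admissible, $f(x')=x$ and $\codim x'=\codim x$, then
$\q(x',\ida\Ox_{X',x'},L)=\q\Ox_{X',x'}$.
\end{itemize}
\end{lem}
\begin{proof}
Write $\m=\m_x$. Let
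$$S_0=\Bl_{\ida\m}S,\qquad I=(\ida\m)*\rr(S_0)\subset\m,\qquad \widetilde S=\Bl_IS.$$
Then $\widetilde S$ is regular and dominates $S_0$. Write $\m\Ox_{\widetilde S}=\Ox(-E)$ and
$I\Ox_{\widetilde S}=\Ox(-E_v-E_h)$, where every component of $E_v$ is a component of $E$ and no component of $E_h$
is. Let $l$ be the least positive integer such that $lE\geq L(E_v+E)$, and define
$$\q=I^L+\m^l.$$
By (F1), Lemma \ref{l. star} and Corollary \ref{c. r}, the objects $S_0$, $I$, $\widetilde S$ and $E$ commute with
the base change in (ii). By flatness so do $E_v$ and $E_h$, and by faithful flatness $l$ does not change. This
proves (ii).

Let $S'=\Bl_{\ida\q}S$. The ideal $\q$ is invertible on $S'$, so at each point it is generated by $I^L$ or by
$\m^l$. Let $S'_I$ be the open set where it is generated by $I^L$. Let $p\in S'$ be a point above $x$.

\medskip
\textit{Case 1: $p\in S'_I$.} The scheme $\Bl_\q\widetilde S=\Bl_{\ida\q I}S$ is the blowup of $I\Ox_{S'}$, and this
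ideal is invertible on $S'_I$. Hence $S'_I$ is identified with the open subset of $\Bl_\q\widetilde S$ where $I^L$
generates $\q$. Let $t,v,h$ be local equations of $E,E_v,E_h$ on $\widetilde S$, and let $g=t^l/v^L$. Then
$$\q\Ox_{\widetilde S}=v^L\langle h^L,g\rangle,\qquad t^L\mid g,\qquad g\mid t^l.$$
The elements $h$ and $t$ have no common factor in the regular local rings of $\widetilde S$, so neither do $h^L$
and $g$. Therefore $S'_I$ is locally the hypersurface
\begin{equation}\label{e. chart}
g-uh^L=0\quad\mbox{in}\quad\widetilde S\times\A^1,
\end{equation}
where $u$ is the coordinate of $\A^1$. Since $p$ is above $x$, we have $t(p)=0$. If $h(p)\neq0$, then $S'$ is
isomorphic to $\widetilde S$ near $p$, so $p$ is regular. If $h(p)=0$, then $p$ lies on $\{t=h=0\}\times\A^1$. This
set has pure codimension two in $\widetilde S\times\A^1$, and the equation (\ref{e. chart}) belongs to
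$\langle t,h\rangle^L$. So its generic points are points of $S'$ of codimension one and multiplicity at least $L$.

\medskip
\textit{Case 2: $p\notin S'_I$.} Then $\m^l$ generates $\q$ near $p$. Let $\eta$ be a generic point of the Cartier
divisor $\V(\q\Ox_{S'})$ which specializes to $p$. It has codimension one, lies above $x$, and satisfies
\begin{equation}\label{e. eta}
I^L\Ox_{S',\eta}\subset\m^l\Ox_{S',\eta}=\q\Ox_{S',\eta}.
\end{equation}

We claim that $\eta\in S'_I$. Suppose not. Near $\eta$ the ideals $\ida$ and $\m$ are invertible, so $S'$ maps to
$S_0$ and coincides there with $\Bl_\q S_0$. Let $\eta_0\in S_0$ be the image of $\eta$, let $\tau$ generate
$\m\Ox_{S_0,\eta_0}$, and let $f_1,\ldots,f_r$ generate $I^L$. Then $\Ox_{S',\eta}$ is a localization of
$\Ox_{S_0,\eta_0}[f_1/\tau^l,\ldots,f_r/\tau^l]$. All the $f_i/\tau^l$ vanish at $\eta$, because $\eta\notin S'_I$.
Hence $\kappa(\eta)=\kappa(\eta_0)$.

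Choose a discrete valuation $\nu$, centered at $\eta$, of the function field of a component of $S'$ through $\eta$.
Its center $\tilde\eta$ on $\widetilde S$ lies over $\eta_0$, so
$\trdeg_k\kappa(\tilde\eta)\geq\trdeg_k\kappa(\eta)$. The local rings of $\widetilde S$ and $S'$ are local rings of
varieties of dimension $\dim X$. Thus $\codim\tilde\eta\leq1$. Since $\tilde\eta$ lies on $E$, it is a generic
point of $E$, and so $h$ is a unit at $\tilde\eta$. This gives
$$\nu(I^L)=L\nu(v)<l\nu(t)=\nu(\m^l),$$
which contradicts (\ref{e. eta}). The claim is proved.

Consequently both $I^L$ and $\m^l$ generate $\q$ at $\eta$. In the chart (\ref{e. chart}), this means that $h^L$ and
$g$ differ by a unit at $\eta$. Since $g(\eta)=0$, we get $h(\eta)=0$. By Case 1, $\eta$ is a specialization of a
point of codimension one and multiplicity at least $L$, and hence so is $p$.
\end{proof}


\section{Resolution by iteration}\label{s. iteration}

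For a natural ideal $J$, consider the natural modification
$$B_J(X)=\Bl_{\Jac_X\cdot J_X}X.$$
We call the sequence of iterates $B_J^i(X)$, $i\geq0$, the \textit{$J$-tower} of $X$. We are going to improve $J$
repeatedly, each time leaving it untouched where it already works.

\subsection{The set where an ideal works}

For $x\in X$, let $\ell_J(x)$ be the least $i$ such that $B^i_J(X)$ is non-singular above $x$, or $\infty$ if there
is none. Since $B_J$ does not modify non-singular points, $\{\ell_J>i\}$ is the image of $\Sing B_J^i(X)$. By Lemma
\ref{l. operations}(ii), this is a natural closed set. Writing $a_+=\max\{a,0\}$, we have
\begin{equation}\label{e. length drops}
\ell_J(x')\leq(\ell_J(x)-1)_+\quad\mbox{for every }x'\in B_J(X)\mbox{ above }x.
\end{equation}

\begin{defi}
For an integer $M\geq2$, let
$$E_{J,M}(X)=Z_M(X)\cup\overline{\{x\in X\mid\ell_J(x)>\codim x\}}.$$
Let $U_{J,M}(X)$ be the complement in $X$ of the union of the images of the sets $E_{J,M}(B^i_J(X))$, $i\geq0$.
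\end{defi}

\begin{lem}\label{l. U}
$U=U_{J,M}$ is a natural open set with the following properties.
\begin{itemize}
\item[(i)] If $x\in U(X)$, then $\ell_J(x)\leq\codim x$ and $x\notin Z_M(X)$.
\item[(ii)] Every point of $B_J(X)$ above $U(X)$ belongs to $U(B_J(X))$.
\item[(iii)] If a natural ideal $J'$ agrees with $J$ on $U$, then the $J$-tower and the $J'$-tower of any $X$
coincide over $U(X)$. Moreover, $U\subset U_{J',M'}$ for all $M'\geq M$.
\end{itemize}
\end{lem}
\begin{proof}
The closure in the definition of $E_{J,M}(X)$ is the union, over $c\geq0$, of the components of $\{\ell_J>c\}$ of
codimension at most $c$. It is enough to take $c\leq\dim X$. By Lemma \ref{l. operations}(iv) and (v), $E_{J,M}$ is a
natural closed set, and hence so is the image of each $E_{J,M}(B^i_J(X))$. For $i\geq\dim X$ this image lies in
$\{\ell_J>i\}\subset E_{J,M}(X)$. So on each variety the union defining the complement of $U$ is finite, and $U$ is a
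natural open set.

Properties (i) and (ii) are immediate. The first part of (iii) follows from (ii) by induction. Then $\ell_J$ and
$\ell_{J'}$ coincide at all points of the tower over $U(X)$. Since $Z_{M'}\subset Z_M$, the second part follows.
\end{proof}

\subsection{Enlarging this set}

In this subsection we fix $J$ and $M$, and write $U=U_{J,M}$ and $\ell=\ell_J$. For a point $y$ of any variety $Y$,
define
$$\rho(y)=\max\{\ell(\xi)\mid\xi\in U(Y),\ y\in\overline{\{\xi\}}\}.$$
Thus $\rho(y)$ is the number of steps needed by the points near $y$ at which the ideal is no longer allowed to
change. The set $\{\rho>i\}$ is the closure of $\{\ell>i\}\cap U$, so it is a natural closed set by Lemma
\ref{l. operations}(iii). Hence $\rho$ is upper semicontinuous and is preserved by admissible morphisms. At a point of
a product it is the maximum of its values at the two projections. The same is true of $\ell$. By Lemma \ref{l. U}(i),
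\begin{equation}\label{e. rho}
\rho(y)=\ell(y)\leq\codim y\ \mbox{ if }y\in U(Y),\qquad \rho(y)<\codim y\ \mbox{ if }y\notin U(Y).
\end{equation}

The next lemma constructs one step of a new tower. The open set $V$ records where the ideal has been chosen so far.

\begin{lem}\label{l. step}
Let $H$ be a natural ideal that agrees with $J$ on $U$, let $V\supset U$ be a natural open set, and let $L\geq M$.
Let $W$ be a variety such that $V(W)=U(W)$. Then there is a natural ideal $H'$, agreeing with $H$ on $V$, such that for
every point $w'$ of $W'=B_{H'}(W)$, with image $w\in W$:
\begin{itemize}
\item[(i)] $w'\in U(W')\cup Z_L(W')$;
\item[(ii)] if $\rho(w)=0$, then $w'$ is non-singular;
\item[(iii)] $\rho(w')\leq(\rho(w)-1)_+$.
\end{itemize}
\end{lem}
\begin{proof}
\textit{Step 1: the points with $\rho=0$.} By Lemma \ref{l. operations}(iii), the formulas
$$T_0(Y)=Y\setminus\overline{\Sing Y\cap V(Y)},\qquad T(Y)=Y\setminus\overline{V(Y)\setminus U(Y)}$$
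define natural open sets. Since $V(W)=U(W)$, we have
$$T_0(W)=\{w\in W\mid\rho(w)=0\},\qquad T(W)=W.$$
By Theorem \ref{t. one step}, choose $n$ such that $B_{\K_n}(W)$ is non-singular. With the notation of Lemma
\ref{l. operations}(vi), set
$$H_0=H^V\cdot\K_n^{T_0}.$$
The first factor is trivial on $T_0$. The set $\Sing Y\cap T_0(Y)$ is disjoint from the open set $V(Y)$, hence so is
its closure, and the second factor is trivial on $V$. Thus $H_0$ agrees with $H$ on $V$ and with $\K_n$ on $T_0$.

\medskip
\textit{Step 2: good points.} Let $G$ be a natural ideal. We say that $y\in Y$ is \textit{good for} $G$ if every point
$y'$ of $B_G(Y)$ above $y$ satisfies one of the following alternatives:
$$y'\in Z_L(B_G(Y)),\qquad\mbox{or}\qquad y'\in U(B_G(Y))\ \mbox{ and }\ \ell(y')\leq(\rho(y)-1)_+.$$
This notion has the following properties.
\begin{itemize}
\item[(G1)] The good points of $Y$ form a constructible set. Indeed, the points $y'$ satisfying neither alternative
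form a constructible set, and Chevalley's theorem applies.
\item[(G2)] If $f:Y_1\to Y$ is admissible, then $y_1$ is good if and only if $f(y_1)$ is good. Indeed, both
alternatives are preserved by the admissible morphism $B_G(Y_1)\to B_G(Y)$, which maps the fiber above $y_1$ onto the
fiber above $f(y_1)$.
\item[(G3)] A point $z\in Y_1\times Y_2$ with good projections is good. Indeed, let $z'$ be a point of
$B_G(Y_1)\times B_G(Y_2)$ above $z$. If one projection of $z'$ is in $Z_L$, then so is $z'$. Otherwise both satisfy the
second alternative, and then so does $z'$, by the rule of the maximum for $\ell$ and $\rho$.
\item[(G4)] If $B_G(Y)$ is non-singular above $y$, then $y$ is good. If $G$ agrees with $J$ on $U$, then every point
of $U(Y)$ is good, by Lemma \ref{l. U}(ii), (\ref{e. length drops}) and (\ref{e. rho}).
\end{itemize}

\medskip
\textit{Step 3: making all points good.} We construct natural ideals $H_c$, $c\geq0$, such that:
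\begin{itemize}
\item[(A$_c$)] $H_c$ agrees with $H$ on $V$, and $H_{c,W}$ equals $\K_{n,W}$ on $T_0(W)$;
\item[(B$_c$)] for every variety $Y$, all points of $T(Y)$ of codimension at most $c$ are good for $H_c$.
\end{itemize}
The ideal $H_0$ of Step 1 satisfies (A$_0$), and it satisfies (B$_0$) by (G4). Suppose that $H_{c-1}$ has been
constructed. Let $\Sigma(Y)$ be the set of points of $T(Y)$ of codimension $c$ that are not good for $H_{c-1}$. Using
Lemma \ref{l. marking}, set
$$\q_y=\q\big(y,(\Jac\cdot H_{c-1})\Ox_{Y,y},L\big)\quad\mbox{for }y\in\Sigma(Y),$$
and set $\q_y=(1)$ at the other points of codimension $c$.

We check the hypotheses of Proposition \ref{p. codim c}, with $\Phi$ the identity. By (G1) and (B$_{c-1}$), the points
of $T(Y)$ that are not good form a constructible set with no point of codimension less than $c$. So $\Sigma(Y)$ is
finite, which is (a). Condition (b) follows from the naturality of $T$, (G2), (B$_{c-1}$) and Lemma
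\ref{l. marking}(ii). For (c), if $z\in T(Y_1\times Y_2)$ has projections of codimension less than $c$, then these lie
in $T(Y_1)$ and $T(Y_2)$. They are good by (B$_{c-1}$), so $z$ is good by (G3).

Let $Q$ be the resulting natural ideal and set $H_c=H_{c-1}\cdot Q$. For $y\in\Sigma(Y)$, Lemma \ref{l. marking}(i)
says that every point of $B_{H_c}(Y)$ above $y$ is non-singular or lies in $Z_L$. So $y$ is good for $H_c$. Near any
other point of codimension at most $c$ the ideal $Q$ is trivial, so good points remain good. This proves (B$_c$).

Since $T(Y)\cap V(Y)\subset U(Y)$, properties (A$_{c-1}$) and (G4) show that $\Sigma(Y)$ does not meet $V(Y)$. They
also show that $\Sigma(W)$ does not meet $T_0(W)$. The sets $V(Y)$ and $T_0(W)$ are open, so $Q$ is trivial on them.
This proves (A$_c$).

\medskip
\textit{Step 4: conclusion.} Let $H'=H_{\dim W}$. Since $T(W)=W$, every point of $W$ is good for $H'$. This gives (i).
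Property (ii) follows from (A$_{\dim W}$) and the choice of $n$. For (iii), let $\xi'\in U(W')$ specialize to $w'$, and
let $\xi\in W$ be its image, which specializes to $w$. Since $L\geq M$, Lemma \ref{l. U}(i) gives
$\xi'\notin Z_L(W')$. As $\xi$ is good,
$$\ell(\xi')\leq(\rho(\xi)-1)_+\leq(\rho(w)-1)_+.$$
Taking the maximum over $\xi'$ we obtain (iii).
\end{proof}

\begin{pro}\label{p. enlarge}
For every variety $X$ there are a natural ideal $J'$ agreeing with $J$ on $U_{J,M}$, and an integer $M'\geq M$, such
that $U_{J',M'}(X)=X$.
\end{pro}
\begin{proof}
Let $d=\dim X$. We construct, for $0\leq i\leq d+1$, a natural ideal $G_i$ agreeing with $J$ on $U$, a natural open set
$V_i\supset U$, and a variety $W_i$ with $V_i(W_i)=U(W_i)$. Start with $G_0=J$, $V_0=U$, $W_0=X$, and put $L_{-1}=M$.

Given these data for some $i\leq d$, choose $L_i\geq L_{i-1}$ such that $Z_{L_i}(W_i)=\emptyset$. Let $G_{i+1}$ be the
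ideal given by Lemma \ref{l. step} for $(H,V,L,W)=(G_i,V_i,L_i,W_i)$. Let $W_{i+1}=B_{G_{i+1}}(W_i)$, and let $V_{i+1}$
be the complement of $Z_{L_i}$. Then $V_{i+1}\supset V_i$; for $i=0$ this is Lemma \ref{l. U}(i). By the choice of $L_i$
and by Lemma \ref{l. step}(i),
$$V_{i+1}(W_i)=W_i,\qquad V_{i+1}(W_{i+1})=U(W_{i+1}).$$
The second equality allows the construction to continue. The first one ensures that later steps do not change the ideal
on $W_i$.

Set $J'=G_{d+1}$ and $M'=L_d$. For $i\leq d$, the ideal $J'$ agrees with $G_{i+1}$ on $V_{i+1}$, and hence on all of
$W_i$. So $W_0,\ldots,W_{d+1}$ are the first terms of the $J'$-tower of $X$. By (\ref{e. rho}) and Lemma
\ref{l. step}(iii), we have $\rho\leq d-i$ on $W_i$ for $i\leq d$. By Lemma \ref{l. step}(ii), $W_{d+1}$ is
non-singular. Descending induction on $i$, using parts (ii) and (iii) of that lemma, now gives
$$\ell_{J'}(w)\leq\rho(w)+1\quad\mbox{for all }w\in W_i.$$
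If $w\notin U(W_i)$, the right-hand side is at most $\codim w$, by (\ref{e. rho}). If $w\in U(W_i)$, then
$\ell_{J'}(w)=\ell_J(w)\leq\codim w$, by Lemma \ref{l. U}. In addition, $Z_{M'}(W_i)=\emptyset$ for every $i$. Therefore
$E_{J',M'}$ is empty on every term of the $J'$-tower of $X$, that is, $U_{J',M'}(X)=X$.
\end{proof}

\subsection{The main theorem}

\begin{teo}\label{t. main}
There is a natural ideal $J$ such that the natural ideal $\Nn=\Jac\cdot J$ has the following property. For any variety
$X$, define
$$X_0=X,\qquad X_{i+1}=\Bl_{\Nn_{X_i}}X_i.$$
Then $X_c$ is non-singular above every point of $X$ of codimension at most $c$. In particular, $X_{\dim X}\to X$ is a
resolution of singularities. Moreover, $\V(\Nn_X)=\Sing X$, and each $X_{i+1}\to X_i$ factors through the Nash blowup of
$X_i$.
\end{teo}
\begin{proof}
Up to isomorphism, there are countably many finitely generated fields of characteristic zero, and countably many
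varieties over each of them. List all these varieties as $Y_1,Y_2,\ldots$ Let $J_0$ be the unit ideal and $M_0=2$. By
Proposition \ref{p. enlarge} there are natural ideals $J_j$ and integers $M_j\geq M_{j-1}$ such that, writing
$U_j=U_{J_j,M_j}$,
$$J_j\mbox{ agrees with }J_{j-1}\mbox{ on }U_{j-1},\qquad U_j(Y_j)=Y_j.$$
By Lemma \ref{l. U}(iii), $U_{j-1}\subset U_j$. Hence $J_{j'}$ agrees with $J_j$ on $U_j$ for all $j'\geq j$.

Any variety $X$ is obtained from some $Y_j$ by an extension of the ground field. Since $U_j$ is natural, $U_j(X)=X$. So
the sequence of ideals $J_{j',X}$ is constant for $j'\geq j$, and we define $J_X$ to be its limit value. Each condition in
the definition of a natural ideal involves at most three varieties, so $J$ is natural. It agrees with $J_j$ on $U_j$ for
every $j$.

If $U_j(X)=X$, then by Lemma \ref{l. U} the $J$-tower of $X$ is its $J_j$-tower, and $\ell_J(x)\leq\codim x$ for all
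$x\in X$. This is the first assertion. The last two follow from Example \ref{e. jacobian}.
\end{proof}

\begin{rem}
The ideal $\Nn$ depends on the list $Y_1,Y_2,\ldots$ and on the integers chosen in the proofs. These choices are made
once, for all varieties and all fields. After that, $\Nn_X$ depends at each point only on the \'etale local structure of
$X$. Notice also that the proof uses non-normal varieties in an essential way. We make no claim about the iteration of
the normalized blowup of $\Nn$.
\end{rem}


\section{One ideal does not resolve in one step}\label{s. no go}

Theorem \ref{t. one step} uses one step and infinitely many ideals, whereas Theorem \ref{t. main} uses one ideal and
several steps. We finish by showing that one of the two concessions is unavoidable, even for hypersurfaces and even if we
give up products.

\begin{teo}\label{t. no go}
It is impossible to assign to every open subset $X$ of a normal hypersurface in $\C^4$ a projective resolution
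$\pi_X:\widetilde X\to X$ and a $\pi_X$-ample line bundle $\mathcal L_X$, in such a way that for every \'etale morphism
$X'\to X$ the pair $(\widetilde X',\mathcal L_{X'})$ is isomorphic over $X'$ to the pull-back of
$(\widetilde X,\mathcal L_X)$.

Consequently, if $X\mapsto\mathcal F_X$ is any assignment of ideals or coherent sheaves which commutes with \'etale
morphisms, then for some such $X$ neither the blowup of $\mathcal F_X$ nor its normalization is non-singular.
\end{teo}
\begin{proof}
The blowup of a coherent sheaf of generic rank $r$ is the closure of the generic section in the Grassmannian of its rank
$r$ quotients. It carries the relatively ample Pl\"ucker bundle, and so does its normalization. These constructions
commute with \'etale morphisms. So the second statement follows from the first.

Suppose that an assignment as in the first statement exists. For $N\geq1$, let
$$X_N=\V\big(xyz+s^N(x^3+y^3+z^3)\big)\subset\C^4.$$
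The singular locus of this irreducible hypersurface is contained in the union of the four coordinate axes, so $X_N$ is
normal. Over $K=\C(s)$, it is the cone over a non-singular cubic $C_N\subset\mathbb P^2_K$. The blowup of the vertex is
the minimal resolution of this cone, and its exceptional curve is $C_N$. The resolution $(\widetilde X_N)_K$ dominates it,
so it contains the strict transform of $C_N$, which we identify with $C_N$. Let $\Gamma_N$ be its closure in
$\widetilde X_N$. This is a surface, projective and flat over the $s$-axis.

The map $(x,y,z,s)\mapsto(x,y,z,s^N)$ from $X_N\cap\{s\neq0\}$ to $X_1$ is \'etale. Hence the curve $C_N$ together with
the restriction of $\mathcal L_{X_N}$ is obtained from the same data for $N=1$ by a field extension. Therefore
$$\delta=\deg(\mathcal L_{X_N}|_{C_N})$$
does not depend on $N$.

The involution $(x,y,z,s)\mapsto(-x,-y,-z,s)$ of $X_N$ is also \'etale, so it lifts to a non-trivial involution of
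$\widetilde X_N$. It acts trivially on $C_N$, and hence fixes $\Gamma_N$ pointwise. The fixed locus of an involution of a
non-singular complex variety is non-singular, and $\Gamma_N$ is one of its components because it has codimension one. Thus
$\Gamma_N$ is a regular model of $C_N$.

Now consider the surface in $\mathbb P^2\times\A^1$ given by the equation of $X_N$. Its fiber over $s=0$ is the triangle
$xyz=0$. The surface is non-singular along this fiber except at the three vertices, where it has singularities of type
$A_{N-1}$. Resolving them gives a cycle of $3N$ rational curves of self-intersection $-2$. This is the fiber of the minimal
regular model of $C_N$. Since $C_N$ has genus one, $\Gamma_N$ dominates that model (see \cite[Section 9.3]{L}). So the fiber
of $\Gamma_N$ over $s=0$ has at least $3N$ components.

All these components are contracted by $\pi_{X_N}$, so $\mathcal L_{X_N}$ has positive degree on each of them. By flatness,
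its degree on the whole fiber is $\delta$. We obtain $\delta\geq3N$ for every $N$, a contradiction.
\end{proof}

\begin{rem}
It follows that the order $n$ needed in Theorem \ref{t. one step} cannot be bounded in terms of the dimension, for any choice
of the ideals $\K_n$. It also follows that any ideal as in Theorem \ref{t. main} needs at least two steps on some threefold.
We do not know whether there is a natural ideal for which the number of steps is bounded independently of the dimension.
\end{rem}

\end{document}
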